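\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\nS}{{\overline{S}}}
\newcommand{\nT}{{\overline{T}}}
\newcommand{\fone}{\ensuremath{\mathsf{F1}}}
\newcommand{\oftwo}{\ensuremath{\mathsf{oF2}}}
\newcommand{\ftwo}{\ensuremath{\mathsf{eF2}}}
\newcommand{\fthree}{\ensuremath{\mathsf{eF3}}}
\newcommand{\ffour}{\ensuremath{\mathsf{eF4}}}
\newcommand{\mbm}{\ensuremath{\mathsf{mbM}}}
\newcommand{\defi}{\mathsf{def}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof that Minority Becomes Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents in a social network hold one of two preferences and, one at a time,
give in to the majority of their neighbors. Auletta, Caragiannis, Ferraioli,
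Galdi and Persiano determined the networks in which this process can cost a
preference its initial majority: all graphs except the edgeless ones, the
cliques, and a few near-cliques. Their proof rests on a long classification
of minimum bisections.

We give a short, self-contained proof of the full characterization. We
minimize the width only among the bisections that a minority can reach in one
update, and we exploit the symmetry between the two preferences. The case of
an odd number of agents then takes one paragraph, and the even case two short
lemmas. We also recover the polynomial-time algorithm and the fact that two
updates decide the outcome.
\end{abstract}

\section{Introduction}
A population that has to choose between two alternatives need not end up with
the one that most of its members favored at the start. People imitate their
friends, and a well-placed minority can use this to win over one agent after
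another. The simplest model of this phenomenon is the sequential
\emph{majority dynamics}: at each step, some agent who disagrees with more
than half of her neighbors changes her mind.

Which networks protect the initial majority against every placement of the
minority and every order of the updates? Auletta et al.~\cite{mbm} showed that
almost none does. They gave an explicit list of \emph{forbidden} graphs and
proved that the majority can be subverted exactly in the graphs outside this
list. In this paper we give a much simpler proof of their theorem.

\smallskip\noindent\textit{Overview of our contribution.}
A successful minority must recruit someone, and it must keep its gains. The
proof in~\cite{mbm} starts from a minimum bisection, which helps with the
second task but may offer nobody to recruit, and repairs it case by case. For
an even number of nodes, it treats extremal and non-extremal graphs
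separately. The latter take nine lemmas, involving three types of special
bisections, three classes of minimum bisections, and a global counting
argument. Two observations make all of this unnecessary.

First, we minimize the width only among the bisections that do offer someone
to recruit. For an odd number of nodes no repair is then needed, since a
defector from one side is a recruit for the other side in a bisection of
smaller width (Section~\ref{sec:char}).

Second, once a minority has grown into a strict majority, there is no need to
check that it lasts: if it is overturned later, then that reversal is itself
the subversion we are looking for. For an even number of nodes, this imposes
so rigid a condition on a robust graph that the forbidden list can be read
off from it (Section~\ref{sec:even}).

The algorithmic form of the theorem, also due to~\cite{mbm}, follows in
Section~\ref{sec:algo}. In Section~\ref{sec:stubborn} we note that our
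argument for the odd case also proves the main theorem of~\cite{het}, on
agents with different levels of stubbornness. We do not revisit the separate
complexity results of these two papers.

\smallskip\noindent\textit{Related work.}
Berger~\cite{berger} showed that, under concurrent updates, sets of constant
size can take over arbitrarily large graphs. Mossel et al.~\cite{mossel} and
Tamuz and Tessler~\cite{tamuz} studied when the majority of a random initial
profile is retained. In the worst-case setting, Auletta, Ferraioli and
Greco~\cite{afg} proved that a suitable half of the agents can always bring
about a consensus; their result does not start from a strict minority.

The works closest to ours are~\cite{mbm} and its sequel~\cite{het} (see
also~\cite{retention}). The sequel treats an odd number of agents by repairing
a bisection whose potential cannot be lowered by swapping up to three pairs
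of nodes. We know of no other approach to the characterization. From these
papers we take bisections and deficiencies, the effect of moving or swapping
nodes (familiar since Kernighan and Lin~\cite{kl}), and the idea of forming
the minority by deleting a node of positive deficiency from one side. Our
proof of the easy direction, Theorem~\ref{thm:easy}, condenses the one
in~\cite{mbm}. Steps~2--4 of Lemma~\ref{lem:structure} adapt their swap
inequality, their use of two non-adjacent nodes with a common neighbor, and
their profile for extremal graphs. The term \emph{cohesive} follows
Morris~\cite{morris}.

\smallskip\noindent\textit{Preliminaries.}
Let $G=(V,E)$ be a simple graph with $n$ nodes and let $m=\lceil n/2\rceil$.
For $S\subseteq V$ we write $\nS=V\setminus S$, and $S+x$ and $S-x$ for the
sets obtained by adding and deleting a node $x$. The number of neighbors of
$x$ in $S$ is $W(x,S)$, and $W(x,y)=W(x,\{y\})$. The \emph{width} of the
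partition $(S,\nS)$ is the number of edges between its two sides. The
\emph{deficiency} $\defi(x)$ of a node is the number of its neighbors on its
own side minus the number on the opposite side. We call $x$ \emph{positive},
\emph{neutral} or \emph{negative} according to the sign of $\defi(x)$.
Moving $x$ to the opposite side adds $\defi(x)$ to the width and reverses the
sign of $\defi(x)$. It raises by $2$ the deficiency of the neighbors that $x$
joins, and lowers by $2$ that of the neighbors it leaves.

We identify a \emph{profile} of preferences in $\{0,1\}$ with the set $P$ of
nodes that prefer $1$. An \emph{update} moves a negative (``unhappy'') node of
$(P,\overline P)$ to the opposite side, and $P$ is \emph{stable} if there is
no such node. Updates lower the width, so a stable profile can be reached from
every profile. As in~\cite{mbm}, the graph $G$ is \mbm\ (\emph{minority
becomes majority}) if some sequence of updates leads from a profile of size
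less than $n/2$ to a stable profile of size at least $n/2$. Such a sequence
is called \emph{subverting}.

A set $C$ is \emph{cohesive} if none of its nodes is negative in
$(C,\overline C)$. If a profile contains a cohesive set $C$, then no node of
$C$ can be updated, and so all later profiles contain $C$ too.

A \emph{bisection} is an ordered partition $(S,\nS)$ with $|S|=m$. We call it
\emph{active} if $S$ contains a positive node $u$. In this case, updating $u$
takes the minority $S-u$ to $S$. The largest value of $W(u,S)$ over all
bisections with $u\in S$ is $\min\{\deg(u),m-1\}$, attained by filling $S$
with neighbors of $u$ first. Comparing it with $\deg(u)/2$, we get
\begin{equation}\label{eq:degree}
\text{$u$ is a positive node of $S$ for some bisection $(S,\nS)$}
\iff 0<\deg(u)<2m-2.
\end{equation}

\section{Characterizing the \mbm\ Graphs}\label{sec:char}
We keep the names given to the exceptional graphs in~\cite{mbm}.

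\begin{definition}
The \emph{forbidden} graphs on $n$ nodes are the following.
\begin{description}
\item[\fone:] The edgeless graph.
\item[\oftwo:] For odd $n$, the clique.
\item[\ftwo:] For even $n$, the graphs of minimum degree at least $n-2$.
\item[\fthree:] For even $n$, the graphs with a node $u$ such that
$\deg(u)\le2$ and $V-u$ is a clique.
\item[\ffour:] For even $n$, the graphs with a node $u$ such that
$\deg(u)\le4$, all other nodes have degree $n-2$, and $V-u$ is not a clique.
\end{description}
\end{definition}

For even $n$, call a node \emph{heavy} if its degree is at least $n-2$. In a
bisection, a node adjacent to the whole opposite side is negative, whereas a
heavy node with a non-neighbor on the opposite side has $m-1$ neighbors on
each side and is neutral. We start with the easy direction.

\begin{theorem}[\cite{mbm}]\label{thm:easy}
If $G$ is forbidden, then it is not \mbm.
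\end{theorem}
\begin{proof}
Suppose that there is a subverting sequence, and consider its last update that
raises the size of the profile from $m-1$ to $m$. Let $u$ be the updated node
and $S$ the resulting profile. Then $u$ is positive in $(S,\nS)$.
By~\eqref{eq:degree}, $G$ is not \fone, \oftwo\ or \ftwo; it is \fthree\ or
\ffour, and $u$ is its only node that is not heavy.

If $G$ is \fthree, then $u$, being positive and of degree at most $2$, has a
neighbor in $S$ and none in $\nS$. That neighbor has degree $n-1$ and is
negative. Every node of $\nS$ has the non-neighbor $u$ and is neutral.

If $G$ is \ffour, then each node other than $u$ has exactly one non-neighbor,
so the neighbors of $u$ split into non-adjacent pairs. As $u$ is positive, one
pair lies inside $S$, and its nodes are negative. As $\deg(u)\le4$, at most
one neighbor of $u$ lies in $\nS$. Hence every node of $\nS$ has a
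non-neighbor in $S$, either $u$ or its partner, and is neutral.

In both cases $S$ is not stable, and the next update brings the size back to
$m-1$. The size must then rise to $m$ again, contrary to our choice.
\end{proof}

The main theorem is the converse.

\begin{theorem}[\cite{mbm}]\label{thm:main}
If $G$ is not forbidden, then it is \mbm.
\end{theorem}

We settle odd $n$ here and even $n$ in Section~\ref{sec:even}.

\begin{prop}\label{prop:odd}
If $n$ is odd and $G$ is not forbidden, then $G$ is \mbm.
\end{prop}
\begin{proof}
Since $G$ is neither edgeless nor a clique, some node has degree strictly
between $0$ and $n-1=2m-2$. By~\eqref{eq:degree} there is an active bisection.
Choose an active bisection $(S,\nS)$ of minimum width, and a positive node
$u\in S$. If some $x\in S$ were negative, then $(\nS+x,S-x)$ would be a
bisection of smaller width, and it would be active because $x$ is positive in
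it. So $S$ is cohesive. One update takes the minority $S-u$ to $S$, and all
later profiles contain $S$.
\end{proof}

\section{Characterization for Even-Sized Graphs}\label{sec:even}
Now let $n=2m$, so that $(\nS,S)$ is a bisection whenever $(S,\nS)$ is.
Theorem~\ref{thm:main} follows at once from Lemmas~\ref{lem:winning}
and~\ref{lem:structure} below.

\subsection{Winning Bisections}

\begin{definition}
An active bisection $(S,\nS)$ is \emph{winning} if $S$ is cohesive or $\nS$
contains a negative node.
\end{definition}

\begin{lemma}\label{lem:winning}
If $G$ has a winning bisection, then it is \mbm.
\end{lemma}
\begin{proof}
Let $(S,\nS)$ be winning and let $u\in S$ be positive. One update takes the
minority $S-u$ to $S$. If $S$ is cohesive, we are done. Otherwise, update a
negative node $y\in\nS$, and continue from $S+y$ to any stable profile $P$. If
$|P|\ge m$, the whole sequence is subverting. If $|P|<m$, exchange the names
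of the two preferences in the part from $S+y$ to $P$. This gives a sequence of
updates from $\nS-y$, of size $m-1$, to the stable profile $\overline P$, of
size greater than $m$.
\end{proof}

\subsection{Graphs Without Winning Bisections}

\begin{lemma}\label{lem:structure}
If $G$ has no winning bisection, then it is forbidden.
\end{lemma}
\begin{proof}
Suppose first that no bisection is active. By~\eqref{eq:degree}, every node is
isolated or heavy. Unless $G$ is \fone\ or \ftwo, it has both an edge and an
isolated node $z$. Every non-isolated node is then adjacent to all other nodes
of $V-z$. So $V-z$ is a clique and $G$ is \fthree.

Otherwise, choose an active bisection $(S,\nS)$ of minimum width, and a
positive node $u\in S$. By~\eqref{eq:degree} we have $0<\deg(u)<2m-2$, and in
particular $m\ge2$. Since either side of a bisection can be listed first, the
hypothesis implies that
\begin{equation}\tag{$*$}\label{eq:star}
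\text{no bisection has a positive node and a negative node on opposite sides.}
\end{equation}

\smallskip\noindent
\emph{Step 1: $S$ contains a negative node, and all nodes of $\nS$ are
neutral.}
As $(S,\nS)$ is not winning, $S$ contains a negative node and $\nS$ does not.
By~\eqref{eq:star}, $\nS$ contains no positive node either.

\smallskip\noindent
\emph{Step 2: every negative $x\in S$ is heavy and adjacent to all of $\nS$.}
Take any $y\in\nS$ and swap it with $x$, moving $y$ first. The move of the
neutral node $y$ preserves the width and brings the deficiency of $x$ to
$\delta=\defi(x)+2W(x,y)$. The move of $x$ then adds $\delta$ to the width and
leaves $x$ with deficiency $-\delta$. If $\delta<0$, the bisection
$(\nS-y+x,\,S-x+y)$ would be active and of smaller width. So $\delta\ge0$,
which forces $W(x,y)=1$ and $\defi(x)\ge-2$. Thus $x$ has $m$ neighbors in
$\nS$ and at least $m-2$ in $S$.

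\smallskip\noindent
\emph{Step 3: every $y\in\nS$ has degree $n-2$.}
Swap $y$ with a negative node $x\in S$. By Steps~1 and~2, $y$ now has
deficiency $-2$, while a non-neighbor of $y$ in $\nS-y$ would have deficiency
$2$ and lie on the opposite side, against~\eqref{eq:star}. So $y$ has $m-1$
neighbors in $\nS$ and, being neutral in $(S,\nS)$, as many in $S$.

\smallskip\noindent
\emph{Step 4: if $u$ has a neighbor $v$ of degree $n-j$, where
$j\in\{1,2\}$, then $\deg(u)\le2j$.}
Among the $n-j\ge m$ neighbors of $v$, choose a set $T$ of size $m$ that
contains $u$ and as many neighbors of $u$ as possible. Only $j$ nodes are
unavailable, so $W(u,T)\ge\min\{\deg(u)-j,\,m-1\}$. In $(T,\nT)$ the node
$v\in\nT$ is negative, so $W(u,T)\le\deg(u)/2$ by~\eqref{eq:star}. As
$\deg(u)/2<m-1$, we get $\deg(u)-j\le\deg(u)/2$.

\smallskip\noindent
\emph{Step 5: every node other than $u$ is heavy.}
If $u$ had two neighbors in $\nS$, then, being positive, it would have degree
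at least $5$, against Steps~3 and~4. So $u$ is the unique non-neighbor of at
least $m-1$ nodes of $\nS$, and these are adjacent to every $z\in S-u$. If
such a $z$ is not negative, then $\deg(z)\ge2(m-1)=n-2$. If it is negative, it
is heavy by Step~2. The nodes of $\nS$ are heavy by Step~3.

\smallskip
We can now identify $G$. If $V-u$ is a clique, then any neighbor of $u$ has
degree $n-1$, so $\deg(u)\le2$ by Step~4 and $G$ is \fthree. Otherwise, take
two non-adjacent nodes of $V-u$. Being heavy, both have degree $n-2$ and are
adjacent to $u$, so $\deg(u)\le4$ by Step~4. A node of degree $n-1$ would be a
third neighbor of $u$ and would also force $\deg(u)\le2$. Hence there is no
such node, and $G$ is \ffour.
\end{proof}

This completes the proof of the characterization.

\subsection{Making the Proof Constructive}\label{sec:algo}
We now derive the stronger form of the theorem, for both parities of $n$.

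\begin{theorem}[\cite{mbm}]\label{thm:algo}
Given a graph that is not forbidden, one can compute in polynomial time a
profile of size $\lfloor (n-1)/2\rfloor$ and at most two updates after which
at least $n/2$ nodes prefer $1$ forever, whatever updates follow.
\end{theorem}
\begin{proof}
We have seen that an active bisection exists, and the greedy choice
behind~\eqref{eq:degree} finds one. Each loop below lowers the width at every
round, and so stops within $|E|$ rounds.

If $n$ is odd, replace $(S,\nS)$ by $(\nS+x,S-x)$ as long as $S$ contains a
negative node $x$. The final bisection is active and $S$ is cohesive, so one
update suffices.

If $n$ is even, swap pairs of nodes as long as this gives, in one of the two
orders of the sides, an active bisection of smaller width. The resulting
bisection $(S,\nS)$ has all the minimality used in Lemma~\ref{lem:structure}.
The proof of that lemma applies its hypothesis only to $(S,\nS)$, to the $m^2$
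bisections one swap away, and to the at most $n$ bisections of Step~4, each in
both orders. As $G$ is not forbidden, one of these is winning, and we find it
by inspection.

Rename this winning bisection $(S,\nS)$ and let $u\in S$ be positive. If $S$
is cohesive, output $S-u$ and the update of $u$. Otherwise, let $y\in\nS$ be
negative, and try to perform two successive updates from $1$ to $0$, starting
at $S+y$. If we get stuck, we have found a cohesive subset of $S+y$ of size at
least $m$, and we output $S-u$ and the updates of $u$ and $y$. If we succeed,
updating first $p$ and then $q$, let $R=S+y-p$. In $(\overline R,R)$ the node
$p\in\overline R$ is positive and $q\in R$ is negative, so this bisection is
winning. Its width is smaller than that of $(S,\nS)$, because $R$ is reached
from $S$ by updates. We repeat with it in place of $(S,\nS)$.
\end{proof}

\section{Extension to Stubborn Agents}\label{sec:stubborn}
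In the discrete preference games of~\cite{het}, each node $x$ has a fixed
belief in $\{0,1\}$ and a parameter $\alpha_x\in(0,1)$, and it declares an
opinion in $\{0,1\}$. It pays $\alpha_x$ if its opinion differs from its
belief, plus $1-\alpha_x$ for each neighbor that declares the other opinion.
Opinions start out equal to beliefs, and nodes switch one at a time when this
strictly lowers their cost. Let $a_x=\lfloor\alpha_x/(1-\alpha_x)\rfloor$. The
node $x$ is \emph{stubborn} if $a_x\ge\min\{\deg(x),\,n-1-\deg(x)\}$.

\begin{theorem}[\cite{het}]
If $n$ is odd and some node is not stubborn, then one can compute in
polynomial time beliefs with a majority of $0$, and one improving switch after
which a majority declares $1$ forever.
\end{theorem}
\begin{proof}
For this proof, call a bisection active if some $u\in S$ has $\defi(u)>a_u$.
One exists: put a node $u$ that is not stubborn in $S$ and fill $S$ with its
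neighbors first, so that $\defi(u)=\min\{\deg(u),\,n-1-\deg(u)\}$. As long as
some $x\in S$ has $\defi(x)<-a_x$, pass to $(\nS+x,S-x)$, which is active and
has smaller width. At the end, pick $u\in S$ with $\defi(u)\ge a_u+1$ and give
belief $1$ exactly to the nodes of $S-u$. While all of $S-u$ declares $1$,
opinion $1$ is cheaper than $0$ for $u$ by at least
$(1-\alpha_u)\defi(u)-\alpha_u>0$. While all of $S$ declares $1$, a switch
would raise the cost of $x\in S-u$ by at least
$\alpha_x-(1-\alpha_x)a_x\ge0$. So $u$ can switch, and after that no node of
$S$ ever does.
\end{proof}

\section{Conclusions and Open Problems}
The characterization of the \mbm\ graphs follows from a single extremal
choice, an active bisection of minimum width, together with the symmetry
between the two preferences. The argument is tied to the threshold $n/2$,
where a loss of the majority for one preference is a gain of the same kind for
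the other. It therefore says nothing about substantially smaller minorities,
for which \cite{mbm} proves a hardness result. A question closer to the method
is whether winning bisections give an equally short characterization for an
even number of agents with different levels of stubbornness.

\end{document}
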